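\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{On the $p$-curvature conjecture for plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Grothendieck--Katz $p$-curvature conjecture for connections of rank less than $d/3$ on a generic plane curve of degree $d$. The same holds on every transcendental member of a Lefschetz pencil of such curves defined over $\Qb$, and there is a similar result for non-hyperelliptic curves on toric surfaces.
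\end{abstract}
\maketitle

\section{Introduction}

It is an old problem to decide whether all solutions of a linear differential equation are algebraic functions. Grothendieck proposed that this can be read off from the reductions of the equation modulo primes. In this paper we prove his conjecture for equations of small rank on curves that move in a linear system on a toric surface.

\begin{definition}
Let $(E,\nabla)$ be an algebraic vector bundle with connection on a smooth projective complex curve $C$. Choose a model of $(C,E,\nabla)$ over a finitely generated ring $R\subset\mC$. We say that $(E,\nabla)$ has \emph{vanishing $p$-curvatures} if, for almost all primes $p$, its reduction over $R/pR$ satisfies $\nabla(\partial)^p=\nabla(\partial^p)$ for all local relative vector fields $\partial$.
\end{definition}

\begin{conjecture}[Grothendieck--Katz]\label{GK}
A connection with vanishing $p$-curvatures has finite monodromy.
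\end{conjecture}

Most known cases impose a condition on the connection. Katz \cite{K} treated Gauss--Manin connections. The case of virtually solvable monodromy is due to D.~and G.~Chudnovsky \cite{CC}, Andr\'e \cite{A} and Bost \cite{B}. Esnault and Groechenig \cite{EG1,EG2} obtained results under rigidity assumptions.

One can instead impose a condition on the curve. Shankar \cite{Sh} showed that on a curve which is generic in the moduli space $\mathcal M_g$, vanishing of the $p$-curvatures forces every simple closed curve to have monodromy of finite order. From this Patel, Shankar and Whang \cite{PSW} deduced Conjecture \ref{GK} in rank two on generic curves. Plane curves of degree $d\ge5$ are outside the scope of that result, since they depend on only $g+3d-9$ moduli.

\begin{definition}\label{lin}
Let $L$ be a very ample line bundle on a smooth projective surface $X$ over $\Qb$, such that the smooth members of $|L|$ have genus $g\geq 2$. Let $\Delta\subset|L|$ be the irreducible hypersurface of singular members.
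\begin{enumerate}
\item A \emph{Lefschetz pencil} is a line in $|L|$ that meets $\Delta$ only at smooth points, and transversally. Each of its singular members has a single node.
\item A complex member $C$ of $|L|$ is \emph{Lefschetz generic} if there is a linear subspace $P\subset|L|$, defined over $\Qb$ and containing a Lefschetz pencil, such that $C$ lies in $P$ but in no proper closed $\Qb$-subvariety of $P$.
\end{enumerate}
\end{definition}

The choice $P=|L|$ gives the generic members of $|L|$. At the other extreme we get the curves $F+tG=0$, where $F,G$ span a Lefschetz pencil over $\Qb$ and $t$ is any transcendental number. Our main result is the following.

\begin{theorem}\label{main}
Let $L$ be an ample line bundle on a smooth projective toric surface, whose general member is non-hyperelliptic of genus $g\ge 4r^2-1$. Then Conjecture \ref{GK} holds for all connections of rank $r$ on every Lefschetz generic member of $|L|$.
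\end{theorem}

Such an $L$ is automatically very ample. For plane curves of degree $d\ge3r+1$ we have $g\geq 3r(3r-1)/2\ge4r^2-1$, which gives the next statement.

\begin{corollary}
Conjecture \ref{GK} holds for all connections of rank less than $d/3$ on a Lefschetz generic plane curve of degree $d$.
\end{corollary}

As far as we know, this is new already in rank two. We do not treat higher ranks, or curves defined over $\Qb$.

The difficulty is that only special simple closed curves on $C$ can be pinched inside $|L|$, so Shankar's method controls the monodromy of these curves only. They are described by a higher spin structure. From now on $\Sigma$ is a closed oriented surface of genus $g$ and $\pi=\pi_1(\Sigma)$. We write $T_c$ for the Dehn twist about $c$, with signs chosen so that $[T_c(e)]=[e]+\langle e,c\rangle[c]$ in homology.

\begin{definition}[\cite{HJ,Sa}]\label{spin}
Let $N\ge1$.
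\begin{enumerate}
\item A \emph{spin structure} modulo $N$ is a $\mZ/N$-valued function $\phi$ on isotopy classes of oriented simple closed curves in $\Sigma$ which satisfies
\[
\phi(T_c(e))=\phi(e)+\langle e,c\rangle\phi(c)
\]
and equals $1$ on the positively oriented boundary of a disc.
\item A simple closed curve $c$ is \emph{admissible} if it is nonseparating and $\phi(c)=0$. An element of $\pi$ is admissible if it is freely homotopic to an admissible curve.
\end{enumerate}
\end{definition}

\begin{theorem}[Salter {\cite[Theorem A]{Sa}}]\label{salter}
Let $L$ be an ample line bundle on a smooth projective toric surface, whose general member is non-hyperelliptic of genus $g\ge5$. Then a smooth member of $|L|$ carries a spin structure whose admissible curves are exactly the vanishing cycles of the one-nodal degenerations in $|L|$.
\end{theorem}

For plane curves $N=d-3$, so the condition $\phi(c)=0$ becomes more restrictive as the degree grows. We show that admissible curves nevertheless suffice, with a bound that does not depend on $N$.

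\begin{theorem}\label{fin}
Let $\phi$ be a spin structure on $\Sigma$, let $g\ge4r^2-1$, and let $\rho:\pi\to\GL_r(\mC)$ be a representation. If the eigenvalues of $\rho(\gamma)$ are roots of unity for every admissible $\gamma$, then the semisimplification of $\rho$ has finite image.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Some bound on $r$ is necessary in Theorem \ref{fin}. Koberda and Santharoubane \cite{KS} constructed representations whose image contains a nonabelian free group and in which all simple closed curves have finite order.
\item The hyperelliptic analogue of Theorem \ref{main} would imply Conjecture \ref{GK} in \emph{all} ranks on the generic curve $C_2:y^2=f(x)$ of genus two. Indeed, let $C$ be the curve $z^2=f(x)h(x)$, with $h$ generic of large even degree. Adjoining $\sqrt f$ gives an \'etale double cover $C'\to C$ that dominates $C_2$. Pull a connection of rank $r$ back from $C_2$ to $C'$ and push it forward to $C$. This preserves the vanishing of $p$-curvatures, and the resulting connection of rank $2r$ has finite monodromy only if the original one does.
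\end{enumerate}
\end{remark}

We deduce Theorem \ref{fin} from the theorem of Landesman and Litt \cite{LL} on finite mapping class group orbits. The link is the following elementary statement.

\begin{theorem}\label{span}
Let $A$ be a unital associative algebra of finite dimension $D\geq1$ over a field, and let $\rho:\pi\to A^\times$ be a homomorphism whose image spans $A$. If $g\ge2D-1$, then for every spin structure on $\Sigma$ the images of the admissible elements span $A$.
\end{theorem}

The proof loads new elements of $A$ into handles that are not needed to generate $A$. The idea of exploiting redundant handles in large genus is familiar for finite target groups; see Dunfield and Thurston \cite{DT}, and \cite[\S7]{CDM}. Here the group is infinite, and we also have to control the values of $\phi$.

\section{Proof of Theorem \ref{span}}

We fix a spin structure $\phi$ modulo $N$. We use its \emph{homological coherence} (\cite{HJ}, see \cite[\S3]{Sa}): if a compact subsurface $Y\subset\Sigma$ has boundary curves $c_1,\dots,c_m$, oriented with $Y$ on the left, then
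\begin{equation}\label{coh}
\phi(c_1)+\dots+\phi(c_m)=\chi(Y).
\end{equation}
Taking an annulus for $Y$ shows that reversing a curve changes the sign of $\phi$. We also write $\phi(\gamma)$ for a loop $\gamma$ that is freely homotopic to a simple closed curve.

\subsection{Standard systems}
Let $\Sigma^\circ$ be the complement of an open disc in $\Sigma$, with a base point on its boundary. Let $\zeta\in\pi_1(\Sigma^\circ)$ be the positively oriented boundary loop. We regard $\rho$ as a homomorphism on the free group $\pi_1(\Sigma^\circ)$, and put $[a,b]=aba^{-1}b^{-1}$.

\begin{definition}
\begin{enumerate}
\item A \emph{standard system} is a free basis $a_1,b_1,\dots,a_g,b_g$ of $\pi_1(\Sigma^\circ)$ with $[a_1,b_1]\cdots[a_g,b_g]=\zeta$. The pairs $(a_i,b_i)$ are its \emph{handles}.
\item For $S=\{i_1<\dots<i_m\}$ we put $a_S=a_{i_1}\cdots a_{i_m}$, and $a_\emptyset=1$.
\end{enumerate}
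\end{definition}

By the Dehn--Nielsen theorem for surfaces with boundary \cite[\S5.7]{ZVC}, an automorphism of $\pi_1(\Sigma^\circ)$ that fixes $\zeta$ is induced by a homeomorphism that fixes the boundary. So every standard system is the image of the usual one under such a homeomorphism. In particular $a_i$ and $b_i$ are freely homotopic to simple closed curves that meet once. We call a handle $(a,b)$ \emph{good} if $\phi(a)$ and $\phi(b)$ generate $\mZ/N$, and \emph{bad} otherwise.

\begin{lemma}\label{prod}
For $S\ne\emptyset$ the loop $a_S$ is freely homotopic to a nonseparating simple closed curve, and
\[
\phi(a_S)-1=\sum_{i\in S}(\phi(a_i)-1).
\]
\end{lemma}

\begin{proof}
Cutting $\Sigma^\circ$ along disjoint simple curves homotopic to $a_1,\dots,a_g$ gives a disc with $2g$ holes. The standard loops around the holes are, in order, $a_1,\bar a_1,\dots,a_g,\bar a_g$, where $\bar a_i=b_ia_i^{-1}b_i^{-1}$. An ordered subproduct of these loops is homotopic to a simple curve that surrounds the corresponding holes. Thus $a_S$ and the reversed curves $a_i$, $i\in S$, bound a planar surface of Euler characteristic $1-|S|$, and the formula follows from \eqref{coh}. The curve $a_S$ is nonseparating because its homology class is nonzero.
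\end{proof}

\subsection{Three moves}
The following operations take standard systems to standard systems.

\smallskip
\emph{Elementary moves.} Replace a handle $(a,b)$ by $(ab^{\pm1},b)$ or by $(a,ba^{\pm1})$. This changes neither the commutator nor the subgroup generated by the handle. These moves are Dehn twists, so
\[
\phi(ab^{\pm1})=\phi(a)\pm\phi(b),\qquad \phi(ba^{\pm1})=\phi(b)\pm\phi(a).
\]
In particular they take good handles to good handles.

\smallskip
\emph{Transpositions.} Let $H,H'$ be consecutive handles with commutators $c,c'$. Replace $H,H'$ by $cH'c^{-1},H$ or by $H',c'^{-1}Hc'$. By repeating this we can move a handle to any position without changing the other handles. The moved handle gets conjugated by an element of the group generated by the handles that it passes. The values of $\phi$ on it do not change.

\smallskip
\emph{Slides.} Let $(a,b),(x,y)$ be consecutive handles. Put $\bar a=ba^{-1}b^{-1}$ and $e=\bar ax$, and replace the two handles by
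\begin{equation}\label{slide}
(a,b')=(a,eb),\qquad (x',y')=(exe^{-1},ye^{-1}).
\end{equation}
We have $[a,b']=a\,e\bar ae^{-1}$ and $[x',y']=exe^{-1}\,yx^{-1}y^{-1}$. Their product is $a\,e\,yx^{-1}y^{-1}=[a,b][x,y]$. Since $e=b'a^{-1}b'^{-1}x'$, the four new elements generate the same group as the four old ones. So we again have a standard system. We record that
\begin{equation}\label{back}
b'=\bar axb,\qquad x=\bar a^{-1}x'\bar a,\qquad y=y'\bar ax.
\end{equation}

All subalgebras of $A$ are assumed to contain $1$. As $A$ is finite-dimensional, a subalgebra that contains a unit of $A$ also contains its inverse. We say that a handle $(a,b)$ \emph{lies in} a subalgebra $B$ if $\rho(a),\rho(b)\in B$. The algebra generated by a set of handles is the smallest subalgebra in which they all lie.

\begin{claim}\label{norm}
By elementary moves on a handle $(a,b)$ one can achieve each of the following.
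\begin{enumerate}
\item $\phi(a)=0$.
\item $\phi(a)=1$ and $\phi(b)=0$, if the handle is good.
\item $\rho(a)\notin B$, if the handle does not lie in the subalgebra $B$. If it is also good, one can have $\phi(a)=1$ at the same time.
\end{enumerate}
\end{claim}

\begin{proof}
The elementary moves generate the action of $\SL_2(\mZ)$ on the pair $(\phi(a),\phi(b))$. So (1) is Euclid's algorithm. Part (2) holds because $\SL_2(\mZ)$ surjects onto $\SL_2(\mZ/N)$, which is transitive on generating pairs. For (3), first apply (2) if the handle is good. If then $\rho(a)\in B$, we have $\rho(b)\notin B$, and we pass to $(ab,b)$.
\end{proof}

\begin{lemma}\label{start}
There is a standard system with at most one bad handle.
\end{lemma}

\begin{proof}
Suppose we have found $j\le g-2$ disjoint one-holed tori in $\Sigma$, each containing a nonseparating curve on which $\phi=\pm1$. Their complement $Y$ has genus at least two, so it contains two disjoint one-holed tori. By Claim \ref{norm}(1) these contain admissible curves $c_1,c_2$. Join $c_1$ to $c_2$ by an arc in $Y$, and let $c$ be the third boundary curve of the resulting pair of pants. Then $\phi(c)=\pm1$ by \eqref{coh}.

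The class $\pm[c_1]\pm[c_2]$ of $c$ in $H_1(\Sigma)$ is nonzero, while the boundary curves of $Y$ are null-homologous. So $c$ does not separate $Y$, and it lies in a one-holed torus in $Y$. This increases $j$ by one.

We obtain $g-1$ such tori, and choose any one-holed torus in their complement. By the change of coordinates principle \cite[\S1.3]{FM} there is a standard system with $\phi(a_i)=\pm1$ for all $i<g$.
\end{proof}

\subsection{Escaping from a subalgebra}

\begin{proposition}\label{esc}
Let $B\subsetneq A$ be a subalgebra. Let $H_1,\dots,H_h$, $h\ge D+1$, be consecutive handles of a standard system which generate $A$ and of which at most one is bad. Then moves among these handles produce a list such that
\begin{enumerate}
\item the first handle is good and does not lie in $B$;
\item the other $h-1$ handles generate $A$, and at most one of them is bad.
\end{enumerate}
\end{proposition}

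\begin{proof}
Transpositions preserve the hypotheses. Among the lists obtained by transpositions choose one with the longest initial segment $H_1,\dots,H_m$ of handles lying in $B$. Then $0\le m<h$, and $H_{m+1}$ does not lie in $B$.

Let $A_j$ be the algebra generated by $H_1,\dots,H_j$, so that $\dim A_0=1$. At most $D-1$ of the inclusions $A_{j-1}\subset A_j$ are strict. Hence there are at least two indices $j$ with $A_j=A_{j-1}$, and for one of them $H_j$ is good. Fix this $j$. The handles other than $H_j$ generate $A$.

\smallskip
Suppose first that $j>m$. Move $H_j$ to position $m+1$. By the maximality of $m$, the resulting handle does not lie in $B$. Now move it to the first position. This conjugates its image by a unit of $B$, so it still does not lie in $B$. The other handles have not changed, and we are done.

\smallskip
Suppose now that $j\le m$. Let $B_0\subset B$ be the algebra generated by the $H_i$ with $i\le m$, $i\ne j$. It contains $A_{j-1}$, so $H_j$ lies in $B_0$. Move $H_j$ to position $m$ and apply Claim \ref{norm}(2). We get a handle $(a,b)$ that lies in $B_0$ and has $\phi(a)=1$. By Claim \ref{norm}(3) we may assume that the next handle $H_{m+1}=(x,y)$ has $\rho(x)\notin B$, and that $\phi(x)=1$ if this handle is good.

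Apply the slide \eqref{slide}. The handle $(a,b')$ is good since $\phi(a)=1$. It does not lie in $B$, since $\rho(b')=\rho(\bar a)\rho(x)\rho(b)$ and $\rho(\bar a),\rho(b)$ are units of $B$. If $(x,y)$ was good then so is $(x',y')$, because $x'$ is conjugate to $x$.

The algebra generated by the handles other than $(a,b')$ contains $B_0$, and hence contains $\rho(a)$ and $\rho(b)$. It also contains $\rho(x')$ and $\rho(y')$, so by \eqref{back} it contains $\rho(x)$ and $\rho(y)$. Therefore it equals $A$. It remains to move $(a,b')$ to the first position, which conjugates its image by a unit of $B$.
\end{proof}

\subsection{End of the proof}
Consider pairs consisting of a standard system and an integer $0\le k\le g$ with the following properties:
\begin{enumerate}
\item[(a)] $\phi(a_i)=1$ for $i\le k$;
\item[(b)] the last $g-k$ handles generate $A$, and at most one of them is bad;
\item[(c)] the span $V$ of the elements $\rho(a_S)$, $S\subset\{1,\dots,k\}$, has dimension at least $k+1$.
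\end{enumerate}
Lemma \ref{start} gives such a pair with $k=0$. Choose one with $k$ maximal. We claim that $V=A$.

If not, then $k\le D-2$, so $g-k\ge D+1$. The subalgebra
\[
B=\{u\in A\mid Vu\subset V\}
\]
is contained in $V$ because $1\in V$, so $B\ne A$. Apply Proposition \ref{esc} to the last $g-k$ handles, and then Claim \ref{norm}(3). We get a standard system with the same first $k$ handles, in which $\phi(a_{k+1})=1$, $\rho(a_{k+1})\notin B$, and (b) holds for $k+1$. The space $V+V\rho(a_{k+1})$ is strictly larger than $V$, so (c) holds for $k+1$ too. This contradicts the choice of $k$.

Thus $V=A$, and $k\le D-1<g$. By Claim \ref{norm}(1) we may assume that $\phi(a_{k+1})=0$. By (a) and Lemma \ref{prod}, all the elements $a_Sa_{k+1}$ with $S\subset\{1,\dots,k\}$ are admissible. Their images span $V\rho(a_{k+1})=A$. This proves Theorem \ref{span}. \qed

\section{Proof of Theorem \ref{fin}}

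We first show that admissible curves determine characters. For Hitchin representations, and with all nonseparating simple curves allowed, a statement of this kind was proved by Bridgeman, Canary and Labourie \cite{BCL}.

\begin{proposition}\label{tr}
Let $g\ge4r^2-1$ and let $\phi$ be a spin structure on $\Sigma$. There are finitely many admissible elements $\gamma_1,\dots,\gamma_n\in\pi$ such that any two representations $\rho,\rho':\pi\to\GL_r(\mC)$ with $\tr\rho(\gamma_i)=\tr\rho'(\gamma_i)$ for all $i$ have the same character.
\end{proposition}

\begin{proof}
The equations $\tr\rho(\gamma)=\tr\rho'(\gamma)$, for admissible $\gamma$, define a closed subset of the affine variety $\Hom(\pi,\GL_r(\mC))^2$. Finitely many of them define the same subset. Let $(\rho,\rho')$ be a point of this subset, and let $A\subset M_r(\mC)\times M_r(\mC)$ be the span of the pairs $(\rho(\gamma),\rho'(\gamma))$, $\gamma\in\pi$. This is an algebra of dimension at most $2r^2$. The linear functional $(u,u')\mapsto\tr u-\tr u'$ vanishes on the images of the admissible elements. By Theorem \ref{span} it vanishes on $A$.
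\end{proof}

\begin{theorem}[Landesman--Litt {\cite[Theorem 1.2.1]{LL}}]\label{LL}
If $r<\sqrt{g+1}$ and the conjugacy class of $\rho:\pi\to\GL_r(\mC)$ has finite orbit under the mapping class group $\Mod(\Sigma)$, then $\rho$ has finite image.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{fin}]
The matrix entries of $\rho$ lie in a finitely generated field $K$. The algebraic closure $K_0$ of $\mQ$ in $K$ is a number field, and a root of unity has the same degree over $K$ as over $K_0$. So only finitely many roots of unity have degree at most $r$ over $K$. It follows that the traces of $\rho$ on admissible elements lie in a finite set $\Theta$.

A spin structure modulo $N$ is determined by its values on a geometric symplectic basis \cite[\S3]{Sa}. So there are finitely many of them, and the stabilizer $\Gamma\subset\Mod(\Sigma)$ of $\phi$ has finite index. The group $\Gamma$ permutes the admissible curves. Hence for $f\in\Gamma$ the traces of $\rho\circ f_*$ on $\gamma_1,\dots,\gamma_n$ lie in $\Theta$. By Proposition \ref{tr} the character of $\rho$ has finite orbit under $\Gamma$, and therefore under $\Mod(\Sigma)$.

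A semisimple representation is determined up to conjugacy by its character. So Theorem \ref{LL} applies to the semisimplification of $\rho$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We need two arithmetic results.

\begin{theorem}[Shankar {\cite[Theorem 2.1]{Sh}}]\label{sh}
Let $\mathcal C\to\overline T$ be a generically smooth family of curves over a variety defined over a number field, and let $T\subset\overline T$ be the open set over which it is smooth. Let $(E,\nabla)$ be a vector bundle on $\mathcal C|_T$ with a connection relative to $T$, almost all of whose $p$-curvatures vanish. Let $u\in T(\mC)$, and let $\gamma\subset\mathcal C_u$ be a simple closed curve. Suppose that $\gamma$ contracts to a node of a nodal fibre, along a path that stays in $T(\mC)$ until its endpoint. Then the monodromy of $\gamma$ has finite order.
\end{theorem}

\begin{theorem}[Andr\'e \cite{A}, Bost \cite{B}]\label{sol}
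Conjecture \ref{GK} holds for connections defined over a number field whose monodromy group is virtually solvable.
\end{theorem}

The proof of Theorem \ref{main} uses the toric hypothesis only through Theorem \ref{salter}, so we prove a more general statement.

\begin{theorem}\label{gen}
Let $X,L$ be as in Definition \ref{lin}, with $g\ge4r^2-1$. If $r\geq2$, assume that each smooth member of $|L|$ carries a spin structure all of whose admissible curves are vanishing cycles. Then Conjecture \ref{GK} holds in rank $r$ on every Lefschetz generic member of $|L|$.
\end{theorem}

For $r\ge2$ we have $g\ge15$. So Theorems \ref{salter} and \ref{gen} imply Theorem \ref{main}.

\subsection{Spreading out}
Let $C$ and $P$ be as in Definition \ref{lin}(2), and let $(E,\nabla)$ be a connection of rank $r$ on $C$ with vanishing $p$-curvatures. Choosing a model over a finitely generated $\Qb$-subalgebra of $\mC$, we obtain
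\begin{itemize}
\item an irreducible $\Qb$-variety $U$ with a dominant morphism $f:U\to P\setminus\Delta$;
\item a vector bundle with relative connection on the induced family of curves $\mathcal C\to U$, almost all of whose $p$-curvatures vanish;
\item a point $s\in U(\mC)$, lying in no proper closed $\Qb$-subvariety, at which the fibre is $(C,E,\nabla)$.
\end{itemize}
Let $\rho_u$ be the monodromy representation on $\mathcal C_u$. We have to show that $\rho_s$ has finite image.

The Lefschetz pencils form a nonempty open subset of the Grassmannian of lines in $P$, defined over $\Qb$. Hence their union contains a dense open subset of $P$. After shrinking $U$ we may assume that $f$ is smooth, and that for each $u\in U(\Qb)$ the point $f(u)$ lies on a Lefschetz pencil $\ell\subset P$ defined over $\Qb$.

\subsection{Algebraic fibres}

\begin{lemma}\label{van}
If $u\in U(\Qb)$ and $\gamma\subset\mathcal C_u$ is a vanishing cycle for $|L|$, then $\rho_u(\gamma)$ has finite order.
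\end{lemma}

\begin{proof}
Choose a Lefschetz pencil $\ell\subset P$ over $\Qb$ through $f(u)$. We use two classical facts (see \cite[\S7]{La}). Since $\Delta$ is irreducible, the unoriented vanishing cycles form one orbit under $\pi_1(|L|\setminus\Delta)$. By Zariski's theorem, $\pi_1(\ell\setminus\Delta)$ surjects onto this group. Hence $\gamma$ contracts to a node along a path $\beta$ in $\ell$ which starts at $f(u)$ and meets $\Delta$ only at its endpoint.

Since $f$ is smooth, $f^{-1}(\ell)$ contains an irreducible $\Qb$-curve through $u$ that dominates $\ell$. Let $T$ be its normalization, and let $\tilde u\in T$ be a point over $u$. The map $T\to\ell$ extends to a finite map $q:\widehat T\to\ell$ from the smooth completion of $T$. Put $\overline T=T\cup q^{-1}(\ell\cap\Delta)$, and pull the pencil back to $\overline T$. This family is smooth exactly over $T$. Over $T$ it carries the pulled back connection, and almost all of its $p$-curvatures vanish because $p$-curvature commutes with base change. All these data are defined over a number field.

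Perturb $\beta$ so that its interior avoids the branch values of $q$ and the finite set $q(\widehat T\setminus T)$. Lift it through the branched covering $q$ to a path starting at $\tilde u$. The lift stays in $T(\mC)$ until its endpoint, which lies in $\overline T$, and $\gamma$ contracts to a node along it. Now apply Theorem \ref{sh}.
\end{proof}

\begin{corollary}\label{alg}
For every $u\in U(\Qb)$ the representation $\rho_u$ has finite image.
\end{corollary}

\begin{proof}
If $r=1$ the image is abelian. If $r\ge2$, then by Lemma \ref{van} and Theorem \ref{fin} the semisimplification of $\rho_u$ has finite image, so the image of $\rho_u$ is virtually unipotent. In both cases Theorem \ref{sol} applies.
\end{proof}

\subsection{The generic fibre}
Let $W\subset U(\mC)$ be a small ball around $s$. Over $W$ we identify the fundamental groups of all the fibres with $\pi$, and we choose the representations $\rho_u:\pi\to\GL_r(\mC)$ to depend holomorphically on $u$. The set $W_0=W\cap U(\Qb)$ is dense in $W$.

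Let $\gamma\in\pi$. By Corollary \ref{alg},
\[
\overline{\tr\rho_u(\gamma)}=\tr\rho_u(\gamma^{-1})
\]
for $u\in W_0$, and by continuity for all $u\in W$. The left side is antiholomorphic in $u$ and the right side is holomorphic, so both are constant. Thus the representations $\rho_u$, $u\in W_0$, have the same character. As they have finite image they are isomorphic, and so they have the same kernel $\pi'$, which is of finite index in $\pi$. By continuity $\rho_s$ is trivial on $\pi'$. This proves Theorem \ref{gen}, and with it Theorem \ref{main}. \qed

\end{document}
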